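\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\third}{\tfrac13}
\newcommand{\vt}{\vartheta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{On the optimal distribution of charges\\ on root lattices and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
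We solve Born's problem of the optimal distribution of charges for all root lattices $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ and all their duals. The result holds for every non-constant completely monotone interaction, including the Coulomb interaction in dimension three. In particular, the caesium chloride pattern is the only optimal distribution on the body-centred cubic lattice, and we find all optimal distributions on the face-centred cubic lattice. We deduce this from a theorem on the translated lattice theta function: for each of these lattices and for every value of the parameter, its global minimizers are exactly the deep holes. This answers a question of Bachoc, Moustrou, Vallentin and Zimmermann for root lattices and their duals.
\end{abstract}

\tableofcontents

\section{Introduction and setting}

\subsection{Introduction}

In an ionic crystal, charges of both signs share the sites of one periodic structure. In rock salt they alternate on a simple cubic lattice. In caesium chloride they sit at the corners and at the centres of cubes, so that together they fill a body-centred cubic (BCC) lattice. Born \cite{Born} asked which arrangement of charges on a fixed cubic lattice has the least electrostatic energy, and conjectured that it is the alternating one.

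B\'etermin and Kn\"upfer \cite{BK} proved this conjecture for periodic charges. Their main theorem applies to a general Bravais lattice $X\subset\R^d$, but it is conditional. It assumes that one point $z_0$ minimizes the translated theta function of the dual lattice,
\begin{equation}\label{theta}
 z\mapsto\theta_{X^*+z}(s)=\sum_{p\in X^*}e^{-\pi s|p+z|^2},
\end{equation}
for all $s>0$ at once. If $z_0$ is rational with respect to $X^*$, it concludes that a plane wave of frequency $z_0$ is an optimal charge distribution. Following \cite{BMVZ}, we call a simultaneous minimizer $z_0$ a \emph{universal cold spot} of $X^*$. To our knowledge, the hypothesis has been verified only for orthorhombic lattices \cite{Mont,BP}, for the triangular lattice \cite{Baer}, and hence for orthogonal sums of these. It was open already for the BCC lattice and the face-centred cubic (FCC) lattice, for which the deep holes were expected to be the minimizers \cite[Remark 5.10]{Bet}.

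\medskip

The closest earlier work is that of Bachoc, Moustrou, Vallentin and Zimmermann \cite{BMVZ}. B\'etermin and Petrache \cite{BP} had shown that the minimizers of \eqref{theta} approach deep holes as $s\to\infty$. It is proved in \cite{BMVZ} that the deep holes are minimizers for all \emph{sufficiently large} $s$ in the case of the root lattices, of $E_6^*$ and $E_7^*$, and of the Coxeter--Todd and Barnes--Wall lattices. For $E_8$, for example, the range obtained is $\pi s\ge23$. The authors ask whether this holds for all $s$. They leave $A_n^*$ ($n\ge3$) and $D_n^*$ ($n\ge5$) undecided even for large $s$. The full range matters for Born's problem, since the Coulomb potential is a superposition of Gaussians of all widths.

In this paper we prove that, for every root lattice, every dual of a root lattice and every $s>0$, the minimizers of \eqref{theta} are exactly the deep holes (Theorem \ref{thm-1}). This gives all optimal charge distributions on these lattices (Theorem \ref{thm-2}), and in particular on the BCC and FCC lattices (Corollary \ref{cor-3}). The proofs use no numerical computation.

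\medskip

As in Baernstein's work \cite{Baer}, we regard \eqref{theta} as a solution of the heat equation and apply a maximum principle. The new ingredient is an identity at critical points. In the direction of a root $\alpha$, the theta function is a combination of just two Jacobi functions, so it solves a second order differential equation. At a critical point $z$ with $\alpha\cdot z\notin\Z$, its second logarithmic derivative along $\alpha$ is therefore an explicit function of $\alpha\cdot z$. Summing over suitable roots bounds the rate at which the minimum can grow in time, and we compare this rate with the rate at a deep hole.

\medskip

Let us mention some further related work. In the plane, the critical points of \eqref{theta} have been classified for all lattices by Chen, Long and Zhang \cite{CLZ}; see also \cite{BM} for the triangular lattice. Problems in which the lattice itself varies are studied in \cite{BFK,BFS}. When $X$ is a root lattice, the first-order term of our inequality as $s\to0$ is the sharp lower bound for $\sum_\alpha\cos(2\pi\alpha\cdot z)$, summed over the roots. This is Serre's bound for the trace of the adjoint representation of a compact Lie group \cite{Serre}.

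\medskip

\textbf{Structure of the paper:} The rest of this section describes the model and collects facts on root systems and theta functions. The results are stated in Section \ref{sec-main} and proved in Section \ref{sec-proofs}.

\medskip

\textbf{Notation:} The dual of a lattice $X$ is $X^*=\{p: p\cdot x\in\Z\text{ for all }x\in X\}$. A \emph{deep hole} of a lattice is a point at maximal distance from it. We write $\ZZ$ for the set of deep holes of $X^*$, and $(e_i)$ for the standard basis. Throughout, $t>0$ and $q=e^{-t}$.

\subsection{The model}

We work in the setting of \cite{BK}. Let $X\subset\R^d$ be a Bravais lattice. A charge distribution $\phi:X\to\R$ is \emph{periodic} if it is invariant under $NX$ for some integer $N\ge1$. It is \emph{normalized} if $N^{-d}\sum_{y\in X/NX}\phi_y^2=1$.

\begin{definition}[Potentials and energy]
The class $\FF$ consists of the non-constant functions $f:\R^d\setminus\{0\}\to(0,\infty)$ of the form
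\[
 f(x)=\int_{[0,\infty)}e^{-t|x|^2}\,d\mu_f(t)
\]
with a non-negative measure $\mu_f$. For $f\in\FF$ and periodic $\phi$, the energy per site is
\[
 \EE_{X,f}[\phi]=\lim_{\eta\downarrow0}\frac1{2N^d}\sum_{y\in X/NX}\ \sum_{x\in X\setminus\{0\}}\phi_y\phi_{x+y}f(x)e^{-\eta|x|^2}.
\]
\end{definition}

The class $\FF$ contains $|x|^{-s}$ for every $s>0$. We will see that the limit always exists in $(-\infty,+\infty]$, so we do not impose charge neutrality.

\subsection{Root lattices and their deep holes}\label{ss-roots}

Let $R$ be a root system of type $A_n$ ($n\ge1$), $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$, with roots of squared length $2$. Let $Q$ be the root lattice, which we also denote by the type of $R$, and let $P=Q^*$. Up to scaling, $A_1=\Z$, $A_2$ is the triangular lattice, $A_3$ is FCC and $A_3^*$ is BCC.

We write $R^+$ for the positive roots and $W$ for the Weyl group. The Coxeter number $h$ equals $n+1$, $2n-2$, $12$, $18$, $30$ in the five cases, and $|R^+|=nh/2$. The simple roots $\alpha_i$ and the fundamental weights $\omega_i$ are numbered as in \cite{Bou}, and $\tilde\alpha=\sum m_i\alpha_i$ is the highest root. We use the following standard facts \cite{Bou,Carter,CS,CScell}.

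\begin{enumerate}[(R1)]
\item For $S=-S\subset R$ put $\Sigma(S)=\sum_{\alpha\in S\cap R^+}\alpha\otimes\alpha$. If $S$ is an irreducible subsystem with Coxeter number $h_S$, then $\Sigma(S)$ is $h_S$ times the orthogonal projection onto the span of $S$.

\item Put $s_i(z)=\alpha_i\cdot z$ and $s_0(z)=1-\tilde\alpha\cdot z$. Every point is equivalent under $W\ltimes Q$ to a point of the \emph{alcove} $\{s_0,\dots,s_n\ge0\}$. The alcove is a simplex with vertices $v_0=0$ and $v_i=\omega_i/m_i$. Let
\[
 R_z=\{\alpha\in R:\alpha\cdot z\in\Z\}.
\]
For $z$ in the alcove, the nodes $i$ of the extended Dynkin diagram with $s_i(z)=0$ form a base of $R_z$, where $\alpha_0=-\tilde\alpha$. In particular, $R_z\subset R_{v_i}$ whenever $s_i(z)>0$.

\item For $X=Q$ or $X=P$, the set $\ZZ$ is a single orbit under the translations and the orthogonal symmetries of $X^*$. A representative $z_0$ is as follows, where exponents denote repeated coordinates.
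\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l@{\qquad\quad}l|l}
 X& z_0 & X& z_0\\ \hline
 A_n& \frac1h(\frac n2,\frac n2-1,\dots,-\frac n2) & A_n^*&\omega_{\lfloor h/2\rfloor}\\
 D_{2k}&(0^k,(\half)^k) & D_n^*&((\half)^n)\\
 D_{2k+1}&(0^k,\tfrac14,(\half)^k) & E_6^*&\omega_1\\
 E_6&\omega_4/3 & E_7^*&\omega_7\\
 E_7&\omega_2/2 & E_8=E_8^*&\omega_1/2
\end{array}
\]
The covering radii of $E_7^*$ and $E_8$ are $\sqrt{7/8}$ and $1$.
\end{enumerate}

\subsection{Theta functions and useful identities}

For a lattice $X\subset\R^d$ of covolume $|X|$, Poisson summation gives
\begin{equation}\label{def-u}
 u_X(z,t):=\sum_{x\in X}q^{|x|^2}e^{2\pi i x\cdot z}=\frac{(\pi/t)^{d/2}}{|X|}\,\theta_{X^*+z}(\pi/t).
\end{equation}
Hence minimizing \eqref{theta} is the same as minimizing $u=u_X$. This function is positive, even and $X^*$-periodic in $z$. It solves $4\pi^2\partial_tu=\Delta u$, and it tends to $1$ uniformly as $t\to\infty$.

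The Jacobi functions are
\[
 \vt_3(y;q)=\sum_{k\in\Z}q^{k^2}e^{2\pi iky},\qquad \vt_2(y;q)=\sum_{k\in\Z+1/2}q^{k^2}e^{2\pi iky},
\]
$\vt_4(y;q)=\vt_3(y+\half;q)$ and $\vt_1(y;q)=-\vt_2(y+\half;q)$. We put $\theta_j(q)=\vt_j(0;q)$ and omit the nome when it is $q$. We need the classical formulas \cite[Ch.~XXI]{WW}
\begin{align}
 \vt_3(y)&=\prod_{r\ge1}(1-q^{2r})(1+2q^{2r-1}\cos2\pi y+q^{4r-2}),\label{prod3}\\
 \vt_1(y)&=\vt_1'(0)\,\frac{\sin\pi y}{\pi}\,\Pi_t(y),\qquad \Pi_t(y):=\prod_{r\ge1}\Big(1+\frac{\sin^2\pi y}{\sinh^2rt}\Big),\label{prod1}\\
 \theta_3^2\vt_3(y)^2&=\theta_2^2\vt_2(y)^2+\theta_4^2\vt_4(y)^2,\label{squares}
\end{align}
where $\vt_1'(0)>0$. In particular, $\theta_3^4=\theta_2^4+\theta_4^4$, and $\vt_2>0$ on $(-\half,\half)$. From \eqref{prod3} we get $\theta_4\le\vt_3(y)\le\theta_3$, $\ \theta_4(q^2)=\prod_r\tanh rt$, and
\begin{equation}\label{p34}
 \vt_3(y)\vt_4(y)\ge\theta_3\theta_4=\theta_4(q^2)^2,\quad\text{with equality if and only if }2y\in\Z.
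\end{equation}
We also use the Borweins' cubic identity \cite{BBG}, which states that $a^3=b^3+c^3$ for
\begin{equation}\label{abc}
 a=\sum_{x\in A_2}q^{|x|^2},\qquad b=\prod_{r\ge1}\frac{(1-q^{2r})^3}{1-q^{6r}},\qquad c=\sum_{x\in A_2+\omega_1}q^{|x|^2}.
\end{equation}

All our estimates are expressed through the even, $1$-periodic function
\begin{equation}\label{def-Phi}
 \Phi(y)=\Phi_t(y):=-\partial_t\log\Pi_t(y)=\sum_{r\ge1}\frac{2r\coth(rt)\sin^2\pi y}{\sinh^2rt+\sin^2\pi y}=\sum_{k\ge1}\frac{1-\cos2\pi ky}{\sinh^2kt}.
\end{equation}
The last form is obtained by writing the $r$-th factor of $\Pi_t$ as $|1-q^{2r}e^{2\pi iy}|^2/(1-q^{2r})^2$ and expanding its logarithm.

\begin{lemma}[Properties of $\Phi$]\label{lem-Phi}\leavevmode
\begin{enumerate}[(i)]
\item $\Phi(y)\le\Phi(\half)$, with equality only for $y\in\half+\Z$.
\item If $y_1+y_2+y_3\in\Z$, then $\sum_j\Phi(y_j)\le3\Phi(\third)$. Equality requires $y_j\in\pm\third+\Z$ for all $j$.
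\item $\Phi(\half)=2\partial_t\log\theta_4(q^2)<\partial_t\log\theta_4(q)$, and $\Phi(\third)=\partial_t\log b$.
\item $\frac34\Phi(\half)\le\Phi(\third)<\frac89\Phi(\half)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first series in \eqref{def-Phi}, $\Phi$ is a strictly increasing and strictly concave function of $\sin^2\pi y$, and $\Phi(0)=0$. This gives (i) and the left inequality in (iv). It also gives (ii), because
\[
 \sum_j\sin^2\pi y_j=\tfrac94-\tfrac14\big|1+e^{2\pi iy_1}+e^{2\pi i(y_1+y_2)}\big|^2\le\tfrac94 .
\]
The identities in (iii) follow from $\Pi_t(\half)=\theta_4(q^2)^{-2}$ and $\Pi_t(\third)=1/b$. The inequality in (iii) holds because $\theta_4(q^2)^2/\theta_4(q)=\theta_3(q)$ has negative $t$-derivative. Finally, with $\sigma_k=\sinh^2kt$, the second series gives
\[
 16\Phi(\half)-18\Phi(\third)=\sum_{k\ge1}\Big(\frac5{\sigma_k}-\frac{32}{\sigma_{2k}}+\frac{27}{\sigma_{3k}}\Big)=\sum_{k\ge1}\frac{\sigma_k(72+80\sigma_k)}{(1+\sigma_k)(3+4\sigma_k)^2}>0.\qedhere
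\]
\end{proof}

\section{Statement of main results}\label{sec-main}

We say that $X$ is \emph{of root type} if it is an orthogonal sum of rescaled copies of root lattices and duals of root lattices. This class is closed under duality, and it contains the orthorhombic lattices and the triangular lattice. We put $m_X(t)=\min_zu_X(z,t)$ and $m_X(0)=0$.

\begin{theorem}[Universal cold spots]\label{thm-1}
Let $X$ be of root type. Then, for every $s>0$, the global minimizers of $z\mapsto\theta_{X^*+z}(s)$ are exactly the deep holes of $X^*$. For the root lattices, the minimal values are
\begin{gather*}
 m_{A_n}=\prod_{r\ge1}\frac{(1-q^{2r})^{n+1}}{1-q^{2(n+1)r}},\qquad m_{D_{2k+1}}=\theta_4(q^2)^{2k}\theta_4(q^4),\qquad m_{E_6}=b^3,\\
 m_X=\theta_4(q^2)^{\dim X}\quad\text{for }X=D_{2k},\,E_7,\,E_8.
\end{gather*}
\end{theorem}

Thus the hypothesis of \cite[Theorem 2.1]{BK} holds for every lattice of root type. Since we know all the minimizers, we can describe all optimal charges.

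\begin{theorem}[Optimal charge distributions]\label{thm-2}
Let $X$ be of root type, let $f\in\FF$, and put
\[
 e_{X,f}=\frac12\int_{[0,\infty)}\big(m_X(t)-1\big)\,d\mu_f(t).
\]
Then $\EE_{X,f}[\phi]\ge e_{X,f}$ for every normalized periodic $\phi$. The minimum is attained exactly by the real normalized functions
\begin{equation}\label{ground}
 \phi(x)=\sum_{z\in\ZZ/X^*}a_z\,e^{2\pi iz\cdot x}.
\end{equation}
Moreover, the lower bound does not depend on periodicity: every finitely supported $\phi:X\to\R$ satisfies
\begin{equation}\label{finite}
 \frac12\sum_{x\ne y}\phi_x\phi_yf(x-y)\ge e_{X,f}\sum_x\phi_x^2.
\end{equation}
\end{theorem}

In dimension three, this settles the two remaining cubic lattices. It does so also under Born's original constraint that all charges have the same absolute value.

\begin{corollary}[The BCC and FCC lattices]\label{cor-3}
Let $f\in\FF$.
\begin{enumerate}[(i)]
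\item Let $X=\Z^3\cup(\Z+\half)^3$. Up to a global sign, the only minimizer is the caesium chloride distribution, equal to $1$ on $\Z^3$ and to $-1$ on $(\Z+\half)^3$.
\item Let $X=\{x\in\Z^3:x_1+x_2+x_3\text{ even}\}$. With indices taken modulo $3$, the minimizers are
\[
 \phi(x)=\sum_{j=1}^3(-1)^{x_{j+1}}\Big(a_j\cos\frac{\pi x_j}2+b_j\sin\frac{\pi x_j}2\Big),\qquad\sum_{j=1}^3(a_j^2+b_j^2)=2.
\]
Exactly twelve of them take only the values $\pm1$, namely those with $|a_j|=|b_j|=1$ for one $j$. These twelve are therefore the minimizers among periodic distributions of charges $\pm1$.
\end{enumerate}
\end{corollary}

\begin{remark}[Uniqueness]
If $z_0\in\ZZ$ and $2z_0\notin X^*$, then $\sqrt2\cos(2\pi z_0\cdot x+\gamma)$ is optimal for every phase $\gamma$. This happens for the triangular lattice, so the uniqueness assertions in \cite[Theorems 2.1 and 2.6]{BK} have to be understood up to such a phase.
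\end{remark}

\begin{remark}[Other lattices]
Theorem \ref{thm-1} does not extend to all lattices. By \cite{BP} and \cite[Theorem 1.1]{BMVZ}, a universal cold spot is a deep hole and is the barycentre of its nearest lattice points. In the plane, this leaves only the lattices of root type. The Leech lattice has no universal cold spot \cite{BMVZ}. The question in \cite{BMVZ} also concerns the Coxeter--Todd and Barnes--Wall lattices. Our method needs roots, and we do not decide these two cases.
\end{remark}

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-1}: the maximum principle}

We have $u_{X\oplus Y}((z,z'),t)=u_X(z,t)u_Y(z',t)$ and $u_{\lambda X}(z,t)=u_X(\lambda z,\lambda^2t)$. The deep holes of an orthogonal sum are the pairs of deep holes. So it is enough to treat $X=Q$ and $X=P$.

In both cases $u=u_X$ is invariant under $W\ltimes X^*$, a group which contains $W\ltimes Q$. By (R3), $u(\cdot,t)$ is constant on $\ZZ$. We denote this value by $m(t)$. We also put
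\[
 H=\frac{\nabla^2u}{4\pi^2u},\qquad\text{so that}\qquad\partial_t\log u=\tr H.
\]

\begin{lemma}[Comparison of rates]\label{lem-max}
Suppose that, for every $t>0$, every global minimizer $z\notin\ZZ$ of $u(\cdot,t)$ satisfies
\begin{equation}\label{rate}
 \partial_t\log u(z,t)<\partial_t\log m(t).
\end{equation}
Then $\ZZ$ is the set of global minimizers of $u(\cdot,t)$ for every $t>0$.
\end{lemma}

\begin{proof}
Put $v=u/m$, and assume that $v(z',t')\le1$ for some $z'\notin\ZZ$. The function $v$ is periodic in $z$ and tends to $1$ uniformly as $t\to\infty$. Hence it attains its infimum over $\R^n\times[t',\infty)$ at a point $(z,t)$ with $z\notin\ZZ$. Indeed, if the infimum is $1$ we take $(z',t')$, and otherwise any minimum point will do. Then $z$ minimizes $u(\cdot,t)$ and $\partial_tv(z,t)\ge0$, which contradicts \eqref{rate}.
\end{proof}

\begin{lemma}[The Hessian along a root]\label{lem-root}
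Let $\alpha\in R$, and let $z$ be a critical point of $u(\cdot,t)$ with $\alpha\cdot z\notin\Z$. Then
\[
 H(\alpha,\alpha)=\Phi(\alpha\cdot z).
\]
\end{lemma}

\begin{proof}
Write $z=z'+\frac y2\alpha$ and $x=x'+\frac k2\alpha$ with $z',x'\perp\alpha$, so that $y=\alpha\cdot z$. Since $\alpha\in X^*$, the number $k=\alpha\cdot x$ is an integer for $x\in X$. Since $\alpha\in X$, the values of $k$ for fixed $x'$ form a union of classes modulo $2$. For fixed $z'$ and $t$ we therefore have the usual theta decomposition
\begin{equation}\label{two}
 g(y):=u(z'+\tfrac y2\alpha,t)=c_0g_0(y)+c_1g_1(y),\qquad g_j(y)=\sum_{k\equiv j\,(2)}q^{k^2/2}e^{\pi iky},
\end{equation}
with $c_0,c_1$ independent of $y$. It follows that
\[
 W_{01}\,g''-W_{02}\,g'+W_{12}\,g=0,\qquad\text{where }W_{ij}=g_0^{(i)}g_1^{(j)}-g_0^{(j)}g_1^{(i)}.
\]
With $k$ running over the even and $l$ over the odd integers,
\[
 W_{01}=\pi i\sum_{k,l}(l-k)\,q^{(k^2+l^2)/2}e^{\pi i(k+l)y},
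\]
and $W_{12}$ is the same sum with the additional factor $-\pi^2kl$.

Put $\sigma=k+l$ and $\delta=l-k$. These run over all pairs of odd integers with $\sigma\equiv\delta\pmod4$. Moreover, $k^2+l^2=(\sigma^2+\delta^2)/2$ and $kl=(\sigma^2-\delta^2)/4$. Pairing $(\sigma,\delta)$ with $(-\sigma,-\delta)$, we obtain
\[
 W_{01}=-2\pi BS,\qquad W_{12}=2\pi^3(S\,\partial_tB-B\,\partial_tS),
\]
where
\[
 S=\sum_{\sigma\equiv1\,(4)}q^{\sigma^2/4}\sin\pi\sigma y=\frac{\vt_1(y)}2,\qquad B=\sum_{\delta\equiv1\,(4)}\delta\, q^{\delta^2/4}=\frac{\vt_1'(0)}{2\pi}.
\]
At our point, $S\ne0$ and $g'=0$. Using \eqref{prod1} and \eqref{def-Phi}, we get
\[
 g''/g=-W_{12}/W_{01}=-\pi^2\partial_t\log|S/B|=\pi^2\Phi(y).
\]
The claim follows since $g''/g=\pi^2H(\alpha,\alpha)$.
\end{proof}

At a local minimizer we have $H\ge0$, so $\tr H\le\tr(HM)$ for every symmetric matrix $M\ge I$. Together with Lemma \ref{lem-root}, this proves the following.

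\begin{lemma}[Rate at a minimum]\label{lem-w}
Let $z$ be a local minimizer of $u(\cdot,t)$. Let $w_\alpha\ge0$, $\alpha\in R^+\setminus R_z$, be weights with $\sum w_\alpha\,\alpha\otimes\alpha\ge I$. Then
\[
 \partial_t\log u(z,t)\le\sum w_\alpha\Phi(\alpha\cdot z).
\]
If $\sum w_\alpha\,\alpha\otimes\alpha=I$, then equality holds, and it suffices that $z$ be a critical point.
\end{lemma}

\subsection{Proof of Theorem \ref{thm-1} for the root lattices}

In this subsection $X=Q$. The types $A$ and $D$ can be treated directly.

\paragraph{The case $X=A_n$.}
Here $A_n=\{x\in\Z^h:\sum x_j=0\}$. Let $z\in\R^h$ with $\sum z_j=0$, and put $F(y)=\prod_{j=1}^h\vt_3(z_j+y)$. A vector of $\Z^h$ whose coordinate sum is divisible by $h$ is uniquely of the form $x+k(1,\dots,1)$ with $x\in A_n$ and $k\in\Z$. Hence
\[
 u(z,t)\,\vt_3(hy;q^h)=\frac1h\sum_{l=0}^{h-1}F\Big(y+\frac lh\Big)\ge\prod_{l=0}^{h-1}F\Big(y+\frac lh\Big)^{1/h}.
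\]
We take logarithms and integrate over $y\in[0,1]$. By \eqref{prod3}, $\int_0^1\log\vt_3(y;q)\,dy=\sum_r\log(1-q^{2r})$. Therefore
\[
 u(z,t)\ge\prod_{r\ge1}\frac{(1-q^{2r})^h}{1-q^{2hr}},
\]
with equality if and only if $F$ has period $1/h$. In view of the complex zeros of $F$, which are given by \eqref{prod3}, this means that the multiset $\{z_j\}\subset\R/\Z$ is invariant under translation by $1/h$. So equality holds if and only if the $z_j$ are equally spaced modulo $1$. By (R3), this is the condition $z\in\ZZ$.

\paragraph{The case $X=D_n$.}
We have $2u=\prod_i\vt_3(z_i)+\prod_i\vt_4(z_i)$, and we may assume that $z\in[0,\half]^n$. If $n=2k$, then \eqref{p34} gives
\[
 u\ge\prod_i\big(\vt_3(z_i)\vt_4(z_i)\big)^{1/2}\ge\theta_4(q^2)^{2k}.
\]
Equality holds exactly when $k$ coordinates equal $0$ and $k$ coordinates equal $\half$.

Let $n=2k+1$. By \eqref{prod3}, $\log\vt_3(y)$ and $\log\vt_4(y)$ are strictly concave functions of $\cos2\pi y$, the first increasing and the second decreasing. So $\log\vt_4$ is a strictly concave function of $\log\vt_3$. If two coordinates $z_i,z_j$ lie in $(0,\half)$, we can thus decrease $\vt_4(z_i)\vt_4(z_j)$ while keeping $\vt_3(z_i)\vt_3(z_j)$ fixed. Hence a minimizer has, for some integer $j$, $k+j$ coordinates $0$, $k-j$ coordinates $\half$, and one further coordinate $y$. By the symmetry $z_i\mapsto\half-z_i$, we may take $j\ge0$. With $\lambda=\theta_3/\theta_4>1$,
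\[
 \frac{2u}{(\theta_3\theta_4)^k}=\lambda^j\vt_3(y)+\lambda^{-j}\vt_4(y)=2\vt_3(2y;q^4)+(\lambda^j-1)\big(\vt_3(y)-\lambda^{-j}\vt_4(y)\big).
\]
The first term on the right is minimal only at $y=\frac14$, where it equals $2\theta_4(q^4)$. The second term is non-negative, and at $y=\frac14$ it vanishes only for $j=0$. This proves the claim.

\paragraph{The case $X=E_8$.}
In the standard coordinates $E_8=D_8\cup(D_8+(\half)^8)$, we have
\begin{equation}\label{E8}
 2u=\sum_{j=1}^4\prod_{i=1}^8\vt_j(z_i).
\end{equation}
Evaluating at the deep hole $(0^4,(\half)^4)$ gives $m=\theta_3^4\theta_4^4=\theta_4(q^2)^8$. Thus $\partial_t\log m=4\Phi(\half)$. We verify \eqref{rate} for a global minimizer $z\notin\ZZ$, which we may take in the alcove. The systems $R_{v_i}$ are
\[
\begin{array}{c|cccccccc}
 i&1&2&3&4&5&6&7&8\\ \hline
 m_i&2&3&4&6&5&4&3&2\\
 R_{v_i}&D_8&A_8&A_7A_1&A_5A_2A_1&A_4A_4&D_5A_3&E_6A_2&E_7A_1
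\end{array}
\]
The only points of the alcove in $\half E_8$ are $0$, $v_8$ and the deep hole $v_1$.

\smallskip\noindent
\emph{(a) $s_i(z)>0$ for some $i\in\{1,2,5,6\}$.} Put $M=R_{v_i}$ if $i\ne6$, and $M=R_{2v_6}$ if $i=6$. Then $R_z\subset M$. The point $2v_6\in\half E_8\setminus E_8$ is equivalent to $v_1$ or to $v_8$, and $E_7A_1$ contains no $D_5A_3$. So $R_{2v_6}$ has type $D_8$. In every case $M$ has rank $8$, and its components share one Coxeter number $h_M$. By (R1),
\[
 \Sigma(R\setminus M)=(30-h_M)I.
\]

\smallskip\noindent
\emph{(b) $s_3(z)>0$.} Put $M=R_{v_3}\supset R_z$. The roots orthogonal to the component $A_1$ of $M$ form an $E_7$, so $M$ lies in a subsystem $M'$ of type $E_7A_1$. On the spans of $E_7$ and $A_1$, the matrix $\Sigma(R\setminus M')$ equals $12$ and $28$, while $\Sigma(M'\setminus M)$ equals $10$ and $0$. Hence
\[
 \tfrac1{28}\Sigma(R\setminus M')+\tfrac2{35}\Sigma(M'\setminus M)=I.
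\]

In both (a) and (b) we have found strictly positive weights on $R^+\setminus M$ with $\sum w_\alpha\alpha\otimes\alpha=I$. Taking the trace gives $\sum w_\alpha=4$. Lemmas \ref{lem-w} and \ref{lem-Phi}(i) now give $\partial_t\log u\le4\Phi(\half)$, with equality only if $\alpha\cdot z\in\half+\Z$ for all $\alpha\in R\setminus M$.

Suppose that equality holds. The set $R\setminus M$ spans $\R^8$, so for each $\beta\in M$ there is $\alpha\in R\setminus M$ with $\alpha\cdot\beta=-1$. Then $\alpha+\beta\in R\setminus M$, and so $\beta\cdot z\in\Z$. It follows that $2z\in E_8$. As $s_i(z)>0$ for some $1\le i\le6$, we get $z=v_1\in\ZZ$, a contradiction. So \eqref{rate} holds.

\smallskip\noindent
\emph{(c) $s_4(z)>0$ or $s_7(z)>0$.} The roots orthogonal to an $A_2$ form an $E_6$, so $R_z$ lies in a subsystem $M$ of type $E_6A_2$. The matrix $\Sigma(R\setminus M)$ has the eigenvalues $18$ and $27$, and $|R\setminus M|=162$. The system $M$ contains four mutually orthogonal copies of $A_2$. Let $g$ be the product of the rotations by $2\pi/3$ in their four planes. Then $g$ belongs to the Weyl group of $M$, and $1+g+g^2=0$. Hence $g$ splits $R\setminus M$ into triples with sum zero. We take $w_\alpha=\frac1{18}$ on the $81$ roots of $R^+\setminus M$. By Lemma \ref{lem-w} and Lemma \ref{lem-Phi}(ii), (iv),
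\[
 \partial_t\log u\le\tfrac{81}{18}\Phi(\third)<4\Phi(\half).
\]

\smallskip\noindent
\emph{(d) $s_1(z)=\dots=s_7(z)=0$.} Then $z$ is a multiple of $\omega_8=e_7+e_8$, say $z=y\omega_8$. By \eqref{E8} and \eqref{p34},
\[
 2u=\theta_2^6\vt_2(y)^2+\theta_3^6\vt_3(y)^2+\theta_4^6\vt_4(y)^2>2\theta_3^3\theta_4^3\vt_3(y)\vt_4(y)\ge2m.
\]
The first inequality is strict because $\vt_2(y)=0$ only for $y\in\half+\Z$, and there $\theta_3^3\vt_3(y)\ne\theta_4^3\vt_4(y)$. So $z$ is not a global minimizer, and this case does not occur.

\smallskip
Lemma \ref{lem-max} completes the proof for $E_8$.

\paragraph{The case $X=E_7$.}
Let $\alpha$ be a root of $E_8$, and realize $E_7$ as $E_8\cap\alpha^\perp$. Then
\[
 E_8=(E_7+\Z\alpha)\cup\big((E_7^*\setminus E_7)+(\Z+\half)\alpha\big).
\]
In \eqref{two} we have $g_0(\half)=\theta_4(q^2)$ and $g_1(\half)=0$. For $z\perp\alpha$ we therefore find
\[
 u_{E_8}(z+\tfrac14\alpha,t)=\theta_4(q^2)\,u_{E_7}(z,t),\qquad\dist(z+\tfrac14\alpha,E_8)^2=\dist(z,E_7^*)^2+\tfrac18.
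\]
By the previous case, $u_{E_7}(z,t)\ge\theta_4(q^2)^7$, with equality if and only if $\dist(z,E_7^*)^2=\frac78$. This is the condition $z\in\ZZ$.

\paragraph{The case $X=E_6$.}
We first exclude the points at which too many roots are integral. This uses a concavity property of the triangular lattice, close to the monotonicity results in \cite{Baer,BM}. Put
\[
 G(w,\sigma;q)=\vt_3(w;q)\vt_3(\sigma;q^3)+\vt_2(w;q)\vt_2(\sigma;q^3).
\]

\begin{lemma}\label{lem-hex}
We have $\partial_w^2G(0,\sigma;q)<0$ for all $\sigma\in\R$ and $0<q<1$.
\end{lemma}

\begin{proof}
By \eqref{squares} and $\vt_4/\vt_3\ge\theta_4/\theta_3$, we have $|\vt_2|/\vt_3\le\theta_2/\theta_3$. So $\vt_2(\sigma;q^3)/\vt_3(\sigma;q^3)$ is smallest at $\sigma=1$. Since $\vt_2''(0)<0$, it suffices to consider $\sigma=1$. We may also replace $q$ by $q^2$.

Let $\alpha,\alpha',\alpha''$ be roots of $A_2$ with sum zero. Then $G(w,\sigma;q^2)=u_{A_2}(z,t)$, where $z$ is the point at which these roots take the values $w$, $(\sigma-w)/2$, $-(\sigma+w)/2$. Varying $w$ moves $z$ in the direction $\alpha$. For $(w,\sigma)=(0,1)$ the values are $0,\half,-\half$. Thus $2z\in A_2^*$, and $z$ is a critical point because $u_{A_2}$ is even and periodic. A cyclic permutation of the three roots shows that
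\[
 u_{A_2}(z,t)=G(\half,-\half;q^2)=\theta_4(q^2)\theta_4(q^6).
\]
We compute $\tr H$ in two ways, first by Lemma \ref{lem-Phi}(iii) and then by (R1) and Lemma \ref{lem-root}:
\[
 \half\Phi_t(\half)+\tfrac32\Phi_{3t}(\half)=\tr H=\third\big(H(\alpha,\alpha)+2\Phi_t(\half)\big).
\]
Since $\sinh3x>3\sinh x$ for $x>0$, this yields
\[
 H(\alpha,\alpha)=\sum_{k\ge1\text{ odd}}\Big(\frac9{\sinh^23kt}-\frac1{\sinh^2kt}\Big)<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-A3}
If $X=E_6$ and $R_z$ contains a subsystem of type $A_3$, then $z$ is not a local minimizer of $u(\cdot,t)$.
\end{lemma}

\begin{proof}
Realize $E_6$ as $\{x\in E_8:x_6=x_7=x_8\}$. All subsystems of type $A_3$ in $E_6$ are conjugate under $W$ \cite{Carter}, and each is generated by part of a base. After applying an element of $W$ and a translation by a weight, we may therefore assume that $z$ is orthogonal to the roots $\pm e_i\pm e_j$, $3\le i<j\le5$. Thus $z$ is the point $w=0$ of a line
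\[
 w\mapsto(z_1,z_2,0,0,w,\tfrac\sigma3,\tfrac\sigma3,\tfrac\sigma3).
\]
We sum as in \eqref{E8}, and the term with $\vt_1$ vanishes. On this line,
\[
 2u=\sum_{j=2}^4T_j\,\vt_j(w;q)\vt_j(\sigma;q^3),\qquad T_j=\theta_j^2\vt_j(z_1)\vt_j(z_2).
\]
Here $T_4>0$. By \eqref{squares} and the Cauchy--Schwarz inequality, $T_3\ge T_4+|T_2|$. Separating the terms of the series by parity gives
\[
 \vt_3(w;q)\vt_3(\sigma;q^3)+\vt_4(w;q)\vt_4(\sigma;q^3)=2G(2w,2\sigma;q^4).
\]
Let $\varepsilon=0$ if $T_2\ge0$, and $\varepsilon=1$ otherwise. Then
\[
 2u=(T_3-T_4-|T_2|)\,\vt_3(w;q)\vt_3(\sigma;q^3)+2T_4\,G(2w,2\sigma;q^4)+|T_2|\,G(w,\sigma+\varepsilon;q).
\]
As $\vt_3''(0)<0$, Lemma \ref{lem-hex} shows that $\partial_w^2u<0$ at $w=0$.
\end{proof}

The extended diagram of $E_6$ has a central node $\gamma=\alpha_4$ and three arms. The $j$-th arm consists of an inner node $\beta_j$ and an outer node $\delta_j$. Let $z$ be a point of the alcove, and write $s,x_j,y_j\ge0$ for the numbers $s_i(z)$ at the nodes $\gamma,\beta_j,\delta_j$. They satisfy $3s+2\sum x_j+\sum y_j=1$.

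For $\{j,k,l\}=\{1,2,3\}$, the roots $\gamma+\beta_j+\delta_j$ and $\gamma+\beta_k+\beta_l$ have scalar product $-1$, so they generate a subsystem $S_j$ of type $A_2$. One reads off from the diagram that $S_1,S_2,S_3$ are mutually orthogonal. Hence $\third\sum_j\Sigma(S_j)=I$. Up to sign and modulo $1$, the roots of $S_j$ take at $z$ the values
\begin{equation}\label{three}
 s+x_j+y_j,\qquad s+x_k+x_l,\qquad s+x_1+x_2+x_3+y_k+y_l.
\end{equation}
These three numbers are non-negative and have sum $1$.

At the deep hole $v_4$ all of them equal $\third$. This point is critical, because its stabilizer in $W\ltimes Q$ fixes no other point. The equality case of Lemma \ref{lem-w} gives $\partial_t\log m=3\Phi(\third)$. By Lemma \ref{lem-Phi}(iii) and $m\to1$, we get $m=b^3$.

Now let $z$ be a global minimizer. If one of the numbers \eqref{three} vanished, then $R_z$ would contain an $A_3$ by (R2), contrary to Lemma \ref{lem-A3}. So they all lie in $(0,1)$, and $S_j\cap R_z=\emptyset$ for each $j$. Lemmas \ref{lem-w} and \ref{lem-Phi}(ii) give
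\[
 \partial_t\log u(z,t)\le3\Phi(\third),
\]
with equality only if all nine numbers equal $\third$. In that case the second expression in \eqref{three} shows that $x_1=x_2=x_3=:x$, the first that $y_j=x$, and the third that $x=0$. That is, $z=v_4$. So \eqref{rate} holds for $z\notin\ZZ$, and Lemma \ref{lem-max} applies.

\subsection{Proof of Theorem \ref{thm-1} for the dual lattices}

In this subsection $X=P$, and $R$ is not of type $E_8$. By (R3), $\ZZ\subset P$. We put $\kappa=n$ for the types $A_n$ and $D_n$, and $\kappa=\frac92$ for $E_6$ and $E_7$.

\begin{lemma}\label{lem-kappa}
If $z\notin P$ is a local minimizer of $u(\cdot,t)$, then $\partial_t\log u(z,t)\le\kappa\,\Phi(\half)$.
\end{lemma}

\begin{proof}
Since $z\notin P$, we have $R_z\ne R$. Let $S$ be a component of $R_z$ with the largest Coxeter number $h_S$. If $R_z$ is empty, we take $S=A_0=\emptyset$ and $h_S=1$. By (R1), $\Sigma(R\setminus R_z)\ge(h-h_S)I$. Lemma \ref{lem-w} with constant weights gives
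\[
 \partial_t\log u\le\frac{|R|-|S|}{2(h-h_S)}\,\Phi(\half).
\]
It remains to check that the quotient is at most $\kappa$ for every possible $S$.
\begin{itemize}
\item For $R=A_n$ and $S=A_{k-1}$, $k\le n$, it equals $(n+k)/2$.
\item For $R=D_n$ and $S=D_k$, $k<n$, it equals $(n+k-1)/2$. For $S=A_{k-1}$, $k\le n$, the claim reads $nk-\binom k2\le n(n-1)$. This holds because the left side is at most $n(n+1)/2$.
\item For $R=E_6$ and $S=A_{k-1}$, $k\le6$, it equals $(36-\binom k2)/(12-k)<4$. For $S=D_4,D_5$ it equals $4$.
\item For $R=E_7$ and $S=A_{k-1}$, $k\le8$, it equals $(63-\binom k2)/(18-k)<\frac92$. For $S=D_4,D_5,D_6,E_6$ it equals $\frac{17}4,\frac{43}{10},\frac{33}8,\frac92$.\qedhere
\end{itemize}
\end{proof}

By Lemmas \ref{lem-max} and \ref{lem-kappa}, it suffices to prove two statements for all $t>0$:
\begin{enumerate}[(A)]
\item $\partial_t\log m>\kappa\,\Phi(\half)$;
\item each $z\in P\setminus\ZZ$ satisfies either $u(z,t)>m(t)$ or \eqref{rate}.
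\end{enumerate}

\paragraph{The case $X=D_n^*$.}
Here $u=\prod_i\vt_3(z_i)+\prod_i\vt_2(z_i)$. The four classes of $P/Q$ are represented by $0$, $e_1$ and $(\pm\half,\half,\dots,\half)$. The values of $u$ there are $\theta_3^n+\theta_2^n$, $\ \theta_3^n-\theta_2^n$ and $m=\theta_4^n$. Since $\theta_3^4=\theta_2^4+\theta_4^4$, the second value exceeds $m$ when $n>4$. For $n=4$, the point $e_1$ is itself a deep hole. This proves (B), and (A) follows from Lemma \ref{lem-Phi}(iii).

\paragraph{The cases $X=E_6^*$ and $X=E_7^*$.}
Here $P\setminus\ZZ=Q$, which is the set where $u$ is maximal, so (B) holds. Let $\Theta_0$ be the sum of $q^{|x|^2}$ over $Q$, and $\Theta_1$ the sum over one non-trivial class of $P/Q$. In both cases $m=\Theta_0-\Theta_1$. The series $\Theta_0,\Theta_1$ are given in \cite[Ch.~4, \S8]{CS}.

For $E_6$, with $a,b,c$ as in \eqref{abc}, we have $\Theta_0=a^3+2c^3$ and $\Theta_1=3ac^2$. So $m=(a-c)^2(a+2c)$, and the identity $b^3=a^3-c^3$ gives
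\[
 \frac m{b^6}=\frac{a+2c}{(a^2+ac+c^2)^2}.
\]
The right side has negative partial derivatives for $a,c>0$, and both $a$ and $c$ have negative $t$-derivatives. By Lemma \ref{lem-Phi}(iii), (iv), we obtain $\partial_t\log m>6\Phi(\third)\ge\frac92\Phi(\half)$.

For $E_7$, put $x=\theta_3(q^2)$ and $y=\theta_2(q^2)$. Then $\Theta_0=x^7+7x^3y^4$ and $\Theta_1=y^7+7x^4y^3$. Hence $m=(x-y)^3p$ and $\theta_4(q^2)^4=x^4-y^4=(x-y)r$, where
\[
 p=x^4+3x^3y+6x^2y^2+3xy^3+y^4,\qquad r=x^3+x^2y+xy^2+y^3.
\]
The function $m/\theta_4(q^2)^{12}=p/r^3$ is symmetric in $x$ and $y$. Its partial derivatives are negative, because
\[
 3p\,\partial_yr-r\,\partial_yp=21x^4y^2+44x^3y^3+50x^2y^4+20xy^5+5y^6>0.
\]
Both $x$ and $y$ have negative $t$-derivatives. So $\partial_t\log m>6\Phi(\half)$, which proves (A).

\paragraph{The case $X=A_n^*$.}
The classes of $P/Q$ are represented by $\omega_0=0,\omega_1,\dots,\omega_n$. The class of $\omega_k$ is the orthogonal projection of $\{x\in\Z^h:\sum x_j=k\}$. Since $u$ is even, we need only consider $0\le k\le h/2$. Put $\beta=\pi^2/t$. For $h\ge2$ and $k\in\Z$, define
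\[
 U_h(k)=\sum_{\substack{x\in\Z^h\\ \sum x_j=k}}e^{-\beta(|x|^2-k^2/h)},\qquad V_h(k)=\sum_{\substack{x\in\Z^h\\ \sum x_j=k}}(-1)^{x_1+x_2}e^{-\beta(|x|^2-k^2/h)},
\]
and $\rho_h(k)=V_h(k)/U_h(k)$. All three are even and $h$-periodic in $k$.

Let $\alpha=e_1-e_2$. We split the theta series on the right of \eqref{def-u} according to the parity of $x_1-x_2$, and apply Poisson summation in the direction $\alpha$. With $\rho=\rho_h(k)$, this gives
\[
 \frac{u(\omega_k+\frac y2\alpha,t)}{u(\omega_k,t)}=\frac{1+\rho}2\,\frac{\vt_3(y/2;q^{1/2})}{\theta_3(q^{1/2})}+\frac{1-\rho}2\,\frac{\vt_4(y/2;q^{1/2})}{\theta_4(q^{1/2})}.
\]
Put $\ell_j=\partial_t\log\theta_j(q^{1/2})$, so that $\ell_3<0<\ell_4$. Differentiating twice at $y=0$, we find $H(\alpha,\alpha)=(1+\rho)\ell_3+(1-\rho)\ell_4$. At $\omega_k$ the matrix $H$ commutes with $W$, so it is a multiple of $I$. Since $\ell_3+\ell_4=2\partial_t\log\theta_4(q)$ by \eqref{p34}, we obtain
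\[
 \partial_t\log u(\omega_k,t)=n\,\partial_t\log\theta_4(q)-\frac n2(\ell_4-\ell_3)\,\rho_h(k).
\]
In view of Lemma \ref{lem-Phi}(iii), statements (A) and (B) are now consequences of the next lemma.

\begin{lemma}
For $h\ge2$, the sequence $\rho_h(k)$, $0\le k\le\lfloor h/2\rfloor$, is strictly decreasing, and its last term is negative.
\end{lemma}

\begin{proof}
Let $k=\lfloor h/2\rfloor$, and substitute $x_j=\xi_j+\half$. Extracting a Fourier coefficient shows that $V_h(k)$ is a positive multiple of
\[
 -\int_{-1/2}^{1/2}\vt_1(y;e^{-\beta})^2\,\vt_2(y;e^{-\beta})^{h-2}\cos\big((h-2k)\pi y\big)\,dy.
\]
This is negative, since $h-2k\in\{0,1\}$.

We prove the monotonicity by induction on $h$, with $\beta$ fixed. We have $\rho_2(0)=1$ and $\rho_2(1)=-1$. Summing over the last coordinate gives
\[
 U_{h+1}(k)=\sum_{j\in\Z}U_h(j)\,e^{-\gamma(\frac jh-\frac k{h+1})^2}=\sum_{0\le j\le h/2}p_j\,K\Big(\frac k{h+1},\frac jh\Big).
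\]
Here $\gamma=\beta h(h+1)$, the weight $p_j>0$ equals $U_h(j)$, halved if $j\in\{0,h/2\}$, and
\[
 K(y,y')=\sum_{l\in\Z}\big(e^{-\gamma(y-y'+l)^2}+e^{-\gamma(y+y'+l)^2}\big).
\]
The same formula holds for $V_{h+1}(k)$, with $p_j\rho_h(j)$ in place of $p_j$.

Up to a positive factor, $K$ is the Neumann heat kernel of $[0,\half]$ at time $1/(4\gamma)$. It satisfies the Karlin--McGregor inequality \cite{KM}
\begin{equation}\label{TP}
 \det\big(K(y_i,y_j')\big)_{i,j=1,2}>0\qquad\text{for }0\le y_1<y_2\le\half,\quad0\le y_1'<y_2'\le\half.
\end{equation}
We recall the argument, as we need the endpoints. With the normalized kernel, the determinant solves the heat equation in $(y_1,y_2)\in\R^2$. It vanishes on the boundary of the square $\{0<y_2\pm y_1<1\}$, which contains all the points $(y_1,y_2)$ in \eqref{TP}. In this square, its initial value is a non-zero sum of positive point masses. Hence it is positive there.

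Now let $0\le k<k'\le(h+1)/2$, and put $y=k/(h+1)$ and $y'=k'/(h+1)$. Then
\begin{multline*}
 V_{h+1}(k)U_{h+1}(k')-V_{h+1}(k')U_{h+1}(k)\\
 =\sum_{0\le i<j\le h/2}p_ip_j\big(\rho_h(i)-\rho_h(j)\big)\Big(K\big(y,\tfrac ih\big)K\big(y',\tfrac jh\big)-K\big(y,\tfrac jh\big)K\big(y',\tfrac ih\big)\Big).
\end{multline*}
This is positive by \eqref{TP} and the induction hypothesis. So $\rho_{h+1}(k)>\rho_{h+1}(k')$.
\end{proof}

This completes the proof of Theorem \ref{thm-1}.

\subsection{Proof of Theorem \ref{thm-2} and Corollary \ref{cor-3}}

The passage to Fourier variables is due to Born \cite{Born} and to B\'etermin and Kn\"upfer \cite{BK}. We include it in order to determine the cases of equality.

\begin{proof}[Proof of Theorem \ref{thm-2}]
Write $\phi(x)=\sum_ka_ke^{2\pi ik\cdot x}$, where $k$ runs over $\frac1NX^*/X^*$ and $\sum|a_k|^2=1$. Then
\[
 N^{-d}\sum_{y\in X/NX}\phi_y\phi_{x+y}=\sum_k|a_k|^2e^{2\pi ik\cdot x}.
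\]
By Fubini's theorem,
\[
 \EE_{X,f}[\phi]=\frac12\sum_{k:\,a_k\ne0}|a_k|^2E(k),\qquad E(k)=\lim_{\eta\downarrow0}\int\big(u(k,t+\eta)-1\big)\,d\mu_f(t).
\]
For $k\in X^*$, monotone convergence gives $E(k)=\sum_{x\ne0}f(x)\in(0,\infty]$. For $k\notin X^*$, \eqref{def-u} shows that $u(k,t)\to0=:u(k,0)$ as $t\to0$. Hence $|u(k,t)-1|\le C_ke^{-\lambda^2t}$ for all $t\ge0$, where $\lambda$ is the minimal length in $X$. This bound is $\mu_f$-integrable because $f$ is finite. So
\[
 E(k)=\int\big(u(k,t)-1\big)\,d\mu_f(t)\qquad\text{for }k\notin X^*.
\]
Since $f$ is not constant, $\mu_f((0,\infty))>0$. By Theorem \ref{thm-1}, $E(k)=2e_{X,f}$ for $k\in\ZZ$, and $E(k)>2e_{X,f}$ for all other $k\notin X^*$. The strict inequality also holds for $k\in X^*$: the mean value of $u(\cdot,t)$ is $1$, so $e_{X,f}<0$. This proves the lower bound and shows that equality holds exactly for the functions \eqref{ground}. By (R3), $\ZZ\subset\frac1NX^*$ for some $N$, so these functions are periodic.

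Finally, let $\phi$ have finite support, and put $\widehat\phi(z)=\sum_x\phi_xe^{-2\pi ix\cdot z}$. Let $dz$ be the invariant probability measure on $\R^d/X^*$. For $t>0$,
\[
 \sum_{x\ne y}\phi_x\phi_y\,e^{-t|x-y|^2}=\int|\widehat\phi(z)|^2\big(u(z,t)-1\big)\,dz\ge\big(m_X(t)-1\big)\sum_x\phi_x^2.
\]
The resulting inequality is trivial for $t=0$. Integrating it against $\mu_f$ gives \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-3}]
The two lattices are dual to each other, and they are similar to $A_3^*$ and $A_3$. In (i), $\ZZ=e_1+X^*$, so \eqref{ground} becomes $\phi(x)=\pm e^{2\pi ix_1}$. In (ii), $\ZZ/X^*$ consists of the six classes $\pm(\frac14e_j+\half e_{j+1})$. This gives the stated formula, which we write as $\phi=\phi_1+\phi_2+\phi_3$.

Assume that $\phi^2=1$ everywhere. Translation by $2e_j$ changes the sign of $\phi_j$ and preserves the other two terms. Hence $(\pm\phi_1\pm\phi_2\pm\phi_3)^2=1$ for all choices of signs, and so $\phi_j\phi_k=0$ for $j\ne k$. Now $|\phi_j(x)|$ equals $|a_j|$ or $|b_j|$ according to the parity of $x_j$, and all four parities of $(x_j,x_k)$ occur in $X$. So only one pair $(a_j,b_j)$ is non-zero, and then $|a_j|=|b_j|=1$. Conversely, these twelve choices give functions with values $\pm1$.
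\end{proof}

\end{document}
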